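\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,hmargin=2.7cm,vmargin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\meas}{\mathrm{m}}
\newcommand{\F}{\dot{\mathbf{F}}}
\newcommand{\TL}{\dot{\mathbf{F}}^{\alpha}_{p,q}}
\newcommand{\TLzero}{\dot{\mathbf{F}}^{0}_{p,q}}
\newcommand{\TLone}{\dot{\mathbf{F}}^{\alpha}_{p_1,q_1}}
\newcommand{\TLtwo}{\dot{\mathbf{F}}^{\beta}_{p_2,q_2}}

\title[Classification of anisotropic Triebel-Lizorkin spaces: a short proof]
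{A short proof of the classification of anisotropic Triebel-Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koppensteiner, van Velthoven and Voigtlaender determined when two expansive matrices
define the same homogeneous Triebel-Lizorkin space $\TL(A)$. We give a short proof of
their theorem for all $\alpha\in\R$ and $p,q\in(0,\infty]$. The cases $p\le 1$ and
$p=\infty$, which previously required the classification of anisotropic Hardy spaces and
a duality theory, are settled together by estimating the $L^1$-norm of one random
convolution kernel. In particular, the classification of Hardy spaces becomes a
consequence of the proof instead of an ingredient.
\end{abstract}

\maketitle

\section{Introduction}

Fix a matrix $A\in\GL(d,\R)$ that is \emph{expansive}, meaning that its eigenvalues lie
outside the closed unit disc. Write $a=|\det A|$ and let $A^*$ be the transpose of $A$.
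A Schwartz function $\varphi$ is an \emph{$A$-analyzing vector} if
$\widehat\varphi\in C_c^\infty(\R^d\setminus\{0\})$ and $\widehat\varphi$ does not vanish
identically on any orbit $\{(A^*)^i\xi: i\in\Z\}$ with $\xi\ne0$. Put
$\varphi_i=a^i\varphi(A^i\,\cdot)$. For $\alpha\in\R$ and $p,q\in(0,\infty]$, the
homogeneous Triebel-Lizorkin space $\TL(A)$ consists of the tempered distributions $f$,
taken modulo polynomials, for which
\[
  \|f\|_{\TL(A)}=\big\|(a^{\alpha i}\,f*\varphi_i)_{i\in\Z}\big\|_{X_{p,q}(A)}
\]
is finite. Here, for a sequence $u=(u_i)_{i\in\Z}$ of measurable functions,
\begin{equation}\label{eq:X1}
  \|u\|_{X_{p,q}(A)}=\big\|\,\|(u_i)_{i}\|_{\ell^q}\big\|_{L^p}
  \qquad\text{if $p<\infty$ or $p=q=\infty$,}
\end{equation}
and
\begin{equation}\label{eq:X2}
  \|u\|_{X_{\infty,q}(A)}
  =\sup_{\ell\in\Z,\,k\in\Z^d}
  \bigg(a^{-\ell}\int_{A^\ell([0,1]^d+k)}\sum_{i\ge-\ell}|u_i(x)|^q\,dx\bigg)^{1/q}
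  \qquad\text{if $q<\infty$.}
\end{equation}

These spaces go back to Bownik and Ho \cite{BH} and Bownik \cite{B07}; the choice
$A=2I_d$ gives the classical scale \cite{FJ,Triebel}. The space $\F^0_{p,2}(A)$ is $L^p$
when $1<p<\infty$, and it is the anisotropic Hardy space $H^p(A)$ when $p\le1$, see
\cite{B03,B07}.

The dependence on the matrix was settled for Hardy spaces by Bownik
\cite[Theorem~10.5]{B03} (see also \cite{BW}), for Besov spaces by Cheshmavar and F\"uhr
\cite{CF}, and for the spaces $\TL(A)$ by Koppensteiner, van Velthoven and Voigtlaender
\cite{KVV}. Later work treats inhomogeneous spaces \cite{VV} and Hardy spaces on
homogeneous groups \cite{BrV}, and both papers handle Hardy spaces by adapting Bownik's
argument. The recent survey \cite{BV} quotes the classification from \cite{KVV}, and we
know of no other proof. The purpose of this paper is to give a simpler one.

\subsection{Main results}

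Two expansive matrices are \emph{equivalent} if their homogeneous quasi-norms are
comparable (Section~\ref{sec:quasinorms}). We prove the following two statements, which
are Theorems 1.1 and 1.2 of \cite{KVV}.

\begin{theorem}\label{thm:nec}
Suppose that $\TLone(A)=\TLtwo(B)$, where $A,B\in\GL(d,\R)$ are expansive,
$\alpha,\beta\in\R$ and $p_1,p_2,q_1,q_2\in(0,\infty]$. Then $\alpha=\beta$, $p_1=p_2$
and $q_1=q_2$. If $A$ and $B$ are not equivalent, then moreover $\alpha=0$,
$p_1\in(1,\infty)$ and $q_1=2$.
\end{theorem}

\begin{theorem}\label{thm:suf}
Equivalent expansive matrices $A,B\in\GL(d,\R)$ satisfy $\TL(A)=\TL(B)$ for every
$\alpha\in\R$ and all $p,q\in(0,\infty]$.
\end{theorem}

Hardy spaces play no role in the proofs. Through the identity $H^p(A)=\F^0_{p,2}(A)$, we
therefore also obtain a new proof of Bownik's classification.

\subsection{Methods}

Apart from textbook analysis and the definition of the quasi-norms, three facts are
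quoted: the Khintchine inequality, the Fefferman-Stein inequality, and the fact that
$\TL(A)$ is a well-defined quasi-Banach space of distributions. No result of \cite{KVV}
and no earlier classification theorem is used.

\subsubsection*{Necessary conditions}
As in \cite{KVV}, we test the quasi-norms on sums of modulated bump functions. This
identifies the parameters and settles the case $\alpha\neq0$. With random signs, it also
forces $q=2$ when $A$ and $B$ are not equivalent and $1<p<\infty$. These steps are due to
\cite{KVV}, where the use of random signs is credited to \cite{Voigt}; we only shorten the
norm estimates behind them.

The main difficulty is the case $\alpha=0$ with $p\le1$ or $p=\infty$. In \cite{KVV}, the
range $p\le1$ is reduced to Bownik's theorem. The case $p=\infty$ is reduced to $p=1$ by
the duality theorem of \cite{B08} and, for $q=1$, by a dual description of the norm of
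$\F^0_{1,\infty}(A)$ that requires sequence spaces, Carleson sequences and K\"othe
duality.

The new step is the following replacement for all of this. If $A$ and $B$ are not
equivalent, then, up to interchanging them, some frequency shell of $B$ meets an
arbitrarily large number $K$ of frequency shells of $A$. On that shell the quasi-norm of
$\TLzero(B)$ is comparable to the $L^p$-norm. Changing the signs of the Littlewood-Paley
pieces for $A$ is a bounded operation on $\TLzero(A)$, and hence, if the two spaces agree,
a bounded operation in $L^p$ on the shell. For $p\le1$ and for $p=\infty$ this bounds the
$L^1$-norm of the corresponding kernel. For random signs, however, that norm is
$\gtrsim\sqrt K$ on average. The mechanism is the familiar one behind the failure of the
Littlewood-Paley inequalities in $L^1$ and $L^\infty$.

\subsubsection*{Sufficient conditions}
In \cite{KVV}, Theorem~\ref{thm:suf} is derived from the characterizations by Peetre-type
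maximal functions in \cite{KVV1,KVV2}. We prove instead one synthesis estimate,
Proposition~\ref{prop:synthesis}, directly from the definitions. It contains
Theorem~\ref{thm:suf}, and its special case $A=B$ supplies the upper bounds needed for
Theorem~\ref{thm:nec}. It is a two-matrix version of a classical estimate for sums of
band-limited functions, and the techniques in its proof are standard, cf.\
\cite[Sections~1.5 and~1.6]{Triebel} and \cite{FJ}.

\subsection{Organization}

Section~\ref{sec:matrices} contains two geometric lemmas, and Section~\ref{sec:spaces}
contains the synthesis estimate. Theorems~\ref{thm:nec} and~\ref{thm:suf} are proved in
Sections~\ref{sec:nec} and~\ref{sec:suf}, respectively.

\subsection{Notation}

Throughout, $A,B\in\GL(d,\R)$ are expansive, $a=|\det A|$ and $b=|\det B|$. Lebesgue
measure is $\meas$, and $1/\infty=0$. We put $e_\eta(x)=\exp(2\pi\mathrm{i}\,\eta\cdot x)$
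and $\widehat f(\xi)=\int f\,e_{-\xi}\,dx$, and call $\supp\widehat f$ the \emph{Fourier
support} of $f$. The constants implicit in $\lesssim$ and $\asymp$ may depend on the
matrices, the exponents, and the auxiliary sets and functions fixed in advance, but on
nothing else.

\section{Expansive matrices and homogeneous covers}\label{sec:matrices}

\subsection{Expansive matrices}

By the spectral radius formula, there is $\lambda>1$ with
$\|A^{-n}\|\lesssim\lambda^{-n}$ for $n\ge0$. We fix an open ellipsoid $\Omega_A$, centered
at the origin, such that $\meas(\Omega_A)=1$ and $\overline{\Omega_A}\subseteq A\Omega_A$;
see \cite[Lemma~2.2]{B03}. The \emph{shells}
\[
  S_i(A)=A^{i+1}\Omega_A\setminus A^i\Omega_A,\qquad i\in\Z,
\]
partition $\R^d\setminus\{0\}$.

\subsection{Homogeneous quasi-norms}\label{sec:quasinorms}

Define $\rho_A=a^i$ on $S_i(A)$ and $\rho_A(0)=0$. Every homogeneous quasi-norm for $A$ is
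comparable to $\rho_A$ by \cite[Lemma~2.4]{B03}, so $A$ and $B$ are equivalent precisely
when $\rho_A\asymp\rho_B$.

Clearly $\rho_A(Ax)=a\rho_A(x)$, and a set is bounded if and only if $\rho_A$ is bounded
on it. Moreover, for each fixed compact set $Q\subseteq\R^d\setminus\{0\}$,
\begin{equation}\label{eq:rho}
  \rho_A\asymp a^i\ \text{ on } A^iQ \quad (i\in\Z),
  \qquad\qquad
  \meas(\{\rho_A\le t\})\asymp t \quad (t>0).
\end{equation}
The next lemma is a one-sided form of \cite[Lemma~10.2]{B03}.

\begin{lemma}\label{lem:transpose}
We have $\rho_B\lesssim\rho_A$ if and only if
$\sup\{\|B^{-j}A^i\|: i,j\in\Z,\ a^i\le b^j\}<\infty$. Consequently, equivalence of $A$
and $B$ is the same as equivalence of $A^*$ and $B^*$.
\end{lemma}

\begin{proof}
If $\rho_B\lesssim\rho_A$ and $a^i\le b^j$, then
$\rho_B(B^{-j}A^ix)\lesssim b^{-j}a^i\rho_A(x)\le1$ for $x\in\Omega_A$. So all these
matrices map $\Omega_A$ into one bounded set. Conversely, suppose that the supremum is
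finite. Given $x\in S_i(A)$, choose $j$ with $b^{j-1}<a^i\le b^j$. Then
$B^{-j}x\in B^{-j}A^i(A\Omega_A)$ lies in a fixed bounded set, whence
$\rho_B(x)\lesssim b^j\lesssim\rho_A(x)$.

The transposes of the matrices in the supremum form the set
$\{(A^*)^{-i}(B^*)^j: b^j\le a^i\}$. Thus $\rho_B\lesssim\rho_A$ holds if and only if
$\rho_{A^*}\lesssim\rho_{B^*}$. The same is true with $A$ and $B$ interchanged.
\end{proof}

\subsection{Homogeneous covers}

We need one consequence of non-equivalence for the covers of $\R^d\setminus\{0\}$ by
shells. It is a variant of one implication in \cite[Lemma~6.2]{CF}.

\begin{lemma}\label{lem:shells}
Suppose that $\inf_{x\ne0}\rho_A(x)/\rho_B(x)=0$. Then for every $L\in\N$ there are
$i,j\in\Z$ such that $S_j(B)$ meets each of $S_{i+1}(A),\dots,S_{i+L}(A)$.
\end{lemma}

\begin{proof}
If $d=1$, then $\rho_A\asymp|\cdot|\asymp\rho_B$. Hence $d\ge2$, and the shells are
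connected. By hypothesis there are $i,j$ and $x\in S_i(A)\cap S_j(B)$ with
$a^{i+L}<(b-1)b^j=\meas(S_j(B))$. For $i<n\le i+L$, the ellipsoid $A^n\Omega_A$ contains
$x$, but its measure is too small for it to contain $S_j(B)$. Therefore $S_j(B)$ meets the
boundary of $A^n\Omega_A$, which lies in $S_n(A)$.
\end{proof}

\section{Anisotropic Triebel-Lizorkin spaces}\label{sec:spaces}

\subsection{Analyzing vectors}\label{sec:vectors}

Note that $\widehat{\varphi_i}=\widehat\varphi((A^*)^{-i}\,\cdot)$. Any $\varphi$ with
$\widehat\varphi\in C_c^\infty(\R^d\setminus\{0\})$ and $\widehat\varphi=1$ on $S_0(A^*)$
is $A$-analyzing. So we may require $\widehat\varphi=1$ on any given compact subset of
$\R^d\setminus\{0\}$. Alternatively, we may require
\begin{equation}\label{eq:partition}
  \sum_{i\in\Z}\widehat{\varphi_i}=1\quad\text{on }\R^d\setminus\{0\},
\end{equation}
by taking $\widehat\varphi=\kappa((A^*)^{-1}\,\cdot)-\kappa$ with
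$\kappa\in C_c^\infty(\R^d)$ equal to $1$ near the origin. Subscripts on a $B$-analyzing
vector always refer to dilation by $B$, so that $\psi_j=b^j\psi(B^j\,\cdot)$.

\subsection{Triebel-Lizorkin spaces}\label{sec:basic}

The space $\TL(A)$ is a quasi-Banach space that embeds continuously into the tempered
distributions modulo polynomials, and different analyzing vectors give equivalent
quasi-norms. See \cite[Section~3]{BH} and \cite[Section~3.3]{B07}. It is immediate from
\eqref{eq:X1} and \eqref{eq:X2} that $\|u\|_{X_{p,q}(A)}$ is monotone in each $|u_i|$.

\subsection{A synthesis estimate}

We use two classical inequalities. The first is Nikol'skii's: if $G\in\Sch(\R^d)$ has
compact Fourier support $E$ and $0<r\le1$, then
\begin{equation}\label{eq:nik}
  \|G\|_{L^1}\le\meas(E)^{1/r-1}\|G\|_{L^r}.
\end{equation}
It follows by inserting $\|G\|_{L^\infty}\le\meas(E)\|G\|_{L^1}$ into
$\|G\|_{L^1}\le\|G\|_{L^\infty}^{1-r}\|G\|_{L^r}^r$. The second is the Fefferman-Stein
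inequality for the maximal function
$\mathcal Mh(x)=\sup_{n\in\Z}b^{-n}\int_{x+B^n\Omega_B}|h(y)|\,dy$, namely
\begin{equation}\label{eq:FS}
  \|(\mathcal Mh_i)_i\|_{L^s(\ell^t)}\lesssim\|(h_i)_i\|_{L^s(\ell^t)},
  \qquad 1<s<\infty,\quad 1<t\le\infty;
\end{equation}
see \cite[Theorem~1.2]{GLY}.

\begin{proposition}\label{prop:synthesis}
Let $A$ and $B$ be equivalent, possibly equal, and fix a compact set
$Q\subseteq\R^d\setminus\{0\}$. Suppose that $g_i\in\Sch'(\R^d)$ has Fourier support in
$(A^*)^iQ$ for each $i\in\Z$, and that $f\in\Sch'(\R^d)$ satisfies
$\widehat f=\sum_i\widehat{g_i}$ on $\R^d\setminus\{0\}$, where the sum is locally finite.
Then, for $\alpha\in\R$ and $p,q\in(0,\infty]$,
\[
  \|f\|_{\TL(B)}\lesssim\big\|(a^{\alpha i}g_i)_{i\in\Z}\big\|_{X_{p,q}(A)}.
\]
\end{proposition}

\begin{proof}
Fix a $B$-analyzing vector $\psi$ and a number $0<r<\min\{1,p,q\}$. Put
$u_i=a^{\alpha i}g_i$ and $v_j=b^{\alpha j}f*\psi_j$, and let $I_j$ be the set of those
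$i$ for which $(A^*)^iQ$ meets $\supp\widehat{\psi_j}$. We have
$\rho_{A^*}\asymp\rho_{B^*}$ by Lemma~\ref{lem:transpose}. So \eqref{eq:rho} gives
$C_0\ge1$ such that
\begin{equation}\label{eq:scales}
  C_0^{-1}b^j\le a^i\le C_0b^j\qquad\text{for } i\in I_j.
\end{equation}
In particular, the sets $I_j$ have bounded size and bounded overlap. Now
\[
  f*\psi_j(x)=\sum_{i\in I_j}\int g_i(x-B^{-j}y)\,\psi(y)\,dy .
\]
The band-limited distribution $g_i$ is a smooth function whose derivatives grow at most
polynomially, so each integrand is a Schwartz function of $y$. Its Fourier support lies in
$\supp\widehat\psi-(B^*)^{-j}(A^*)^iQ$. This set lies in a fixed ball, because
$\rho_{B^*}\asymp b^{-j}a^i\asymp1$ on $(B^*)^{-j}(A^*)^iQ$. Applying \eqref{eq:nik} to
the integrands and using \eqref{eq:scales}, we obtain
\begin{equation}\label{eq:pointwise}
  |v_j(x)|^r\lesssim\sum_{i\in I_j}\int|u_i(x-B^{-j}y)|^r\,|\psi(y)|^r\,dy .
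\end{equation}
It remains to deduce $\|v\|_{X_{p,q}(B)}\lesssim\|u\|_{X_{p,q}(A)}$. For $p=q=\infty$ this
is immediate.

\smallskip\noindent
\textbf{Case 1:} $p<\infty$. The rapid decay of $\psi$ gives
$|\psi|^r\lesssim\sum_{n\ge0}b^{-2n}\mathbf 1_{B^n\Omega_B}$. Hence \eqref{eq:pointwise}
implies $|v_j|^r\lesssim\sum_{i\in I_j}\mathcal M(|u_i|^r)$. Since the sets $I_j$ have
bounded size and overlap, the claim follows from \eqref{eq:FS} with $s=p/r$ and $t=q/r$.

\smallskip\noindent
\textbf{Case 2:} $p=\infty$ and $q<\infty$. By H\"older's inequality for the finite
measure $|\psi(y)|^r\,dy$, estimate \eqref{eq:pointwise} remains true with $|v_j|^q$ and
$|u_i|^q$ in place of $|v_j|^r$ and $|u_i|^r$. Let $D=B^\ell([0,1]^d+k)$, and choose
$n\in\Z$ with $a^{n-1}<C_0b^\ell\le a^n$. If $j\ge-\ell$, then $I_j\subseteq[-n,\infty)$
by \eqref{eq:scales}, and $\|B^{-j-\ell}\|\lesssim1$. Also $\|A^{-n}B^\ell\|\lesssim1$ by
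Lemma~\ref{lem:transpose}. Thus there is a constant $C$ such that
\[
  D-B^{-j}y\subseteq E_y:=B^\ell k+A^n\{z:|z|\le C(1+|y|)\}
  \qquad\text{for all } j\ge-\ell \text{ and } y\in\R^d.
\]
The set $E_y$ is covered by $\lesssim(1+|y|)^d$ cubes $A^n([0,1]^d+k')$ with $k'\in\Z^d$.
Therefore
\begin{align*}
  \int_D\sum_{j\ge-\ell}|v_j(x)|^q\,dx
  &\lesssim\int|\psi(y)|^r\int_{E_y}\sum_{i\ge-n}|u_i(x)|^q\,dx\,dy\\
  &\lesssim a^n\,\|u\|_{X_{\infty,q}(A)}^q\int|\psi(y)|^r(1+|y|)^d\,dy
  \lesssim b^\ell\,\|u\|_{X_{\infty,q}(A)}^q .\qedhere
\end{align*}
\end{proof}

\section{Necessary conditions}\label{sec:nec}

In this section we prove Theorem~\ref{thm:nec}, and so we assume that
$\TLone(A)=\TLtwo(B)$. By Section~\ref{sec:basic}, the identity map between these spaces
has a closed graph. The closed graph theorem \cite[Theorem~2.15]{Rudin} gives
\begin{equation}\label{eq:equiv}
  \|f\|_{\TLone(A)}\asymp\|f\|_{\TLtwo(B)} .
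\end{equation}
We apply this only to functions $f$ with $\widehat f\in C_c^\infty(\R^d\setminus\{0\})$.

\subsection{Preparations and notation}

Fix analyzing vectors $\varphi$ for $A$ and $\psi$ for $B$ such that $\widehat\varphi=1$
on a neighborhood of $S_0(A^*)$ and $\widehat\psi=1$ on a neighborhood of $S_0(B^*)$. Set
$Q=\supp\widehat\varphi$ and $P=\supp\widehat\psi$. Fix further analyzing vectors $\Phi$
for $A$ and $\Psi$ for $B$ with $\widehat\Phi=1$ on $Q$ and $\widehat\Psi=1$ on $P$. By
\eqref{eq:rho}, there is $N\in\N$ such that $\widehat\Phi=0$ on $(A^*)^nQ$ and
$\widehat\Psi=0$ on $(B^*)^nP$ whenever $|n|\ge N$. We call integers $i_1,\dots,i_K$
\emph{separated} if $i_{k+1}\ge i_k+N$ for $1\le k<K$. Finally, fix $\chi\in\Sch(\R^d)$
with compact Fourier support and $\chi(0)=1$.

We write $\EE$ for the average over all signs $\theta\in\{\pm1\}^K$. Khintchine's
inequality \cite[Proposition~4.5]{Wolff} states that, for $0<s<\infty$ and $z\in\CC^K$,
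\begin{equation}\label{eq:khin}
  \EE\,\Big|\sum_{k=1}^K\theta_kz_k\Big|^s\asymp\Big(\sum_{k=1}^K|z_k|^2\Big)^{s/2},
\end{equation}
with constants depending only on $s$.

\subsection{Norm estimates for auxiliary functions}

The following estimates correspond to those in \cite[Section~4.2]{KVV}. They hold equally
for $B$, with $P$ in place of $Q$.

\begin{proposition}\label{prop:test}
Let $\alpha\in\R$ and $p,q\in(0,\infty]$.
\begin{enumerate}[\upshape(i)]
\item If $f\in\Sch(\R^d)$ has Fourier support in $(A^*)^iQ$, then
$\|f\|_{\TL(A)}\asymp a^{\alpha i}\|f\|_{L^p}$.
\item Let $i_1,\dots,i_K$ be separated, $\eta_k\in S_{i_k}(A^*)$ and $c\in\CC^K$. Then,
for all sufficiently small $\delta>0$,
\[
  \Big\|\chi(\delta\,\cdot)\sum_{k=1}^Kc_ke_{\eta_k}\Big\|_{\TL(A)}
  \asymp\delta^{-d/p}\,\big\|\big(\rho_{A^*}(\eta_k)^\alpha c_k\big)_{k=1}^K\big\|_{\ell^q}.
\]
\end{enumerate}
How small $\delta$ must be depends on the points $\eta_k$. The implicit constants do not
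depend on $f$, $i$, $K$, $i_k$, $\eta_k$, $c$ or $\delta$.
\end{proposition}

\begin{proof}
In both parts, the function has the form $f=\sum_kg_{i_k}$ with separated indices and
$\supp\widehat{g_{i_k}}\subseteq(A^*)^{i_k}Q$. In (i) there is a single term. In (ii) we
take $g_{i_k}=c_k\chi(\delta\,\cdot)e_{\eta_k}$, whose Fourier support shrinks to the
interior point $\eta_k$ of $(A^*)^{i_k}Q$ as $\delta\to0$. Put $g_i=0$ for all other $i$.
Then
\[
  \|f\|_{\TL(A)}\asymp\big\|(a^{\alpha i}g_i)_{i\in\Z}\big\|_{X_{p,q}(A)}.
\]
Indeed, $\lesssim$ is Proposition~\ref{prop:synthesis} with $B=A$, and $\gtrsim$ follows
by using the analyzing vector $\Phi$, because $f*\Phi_{i_k}=g_{i_k}$. If $p<\infty$ or
$p=q=\infty$, both assertions can now be read off from \eqref{eq:X1}.

Let $p=\infty$ and $q<\infty$. The upper bounds hold since the averages in \eqref{eq:X2}
are at most $\sum_i\|u_i\|_{L^\infty}^q$. For the lower bound in (ii), use the cube
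$A^{-i_1}[0,1]^d$, on which $|\chi(\delta\,\cdot)|\ge1/2$ for small $\delta$. For the
lower bound in (i), put $G=f(A^{-i}\,\cdot)$. Then $G=G*\Phi$, so
$\|\nabla G\|_{L^\infty}\lesssim\|G\|_{L^\infty}$. Hence $|G|\ge\frac12\|f\|_{L^\infty}$
on a ball of fixed radius around a maximum point of $|G|$. If that point lies in
$[0,1]^d+k$, then
\[
  a^{i}\int_{A^{-i}([0,1]^d+k)}|f|^q\,dx=\int_{[0,1]^d+k}|G|^q\,dx
  \gtrsim\|f\|_{L^\infty}^q .\qedhere
\]
\end{proof}

\subsection{The parameters and the case \texorpdfstring{$\alpha\ne0$}{alpha nonzero}}

\begin{proposition}\label{prop:parameters}
We have $p_1=p_2$, $q_1=q_2$ and $\alpha=\beta$. If $\alpha\ne0$, then $A$ and $B$ are
equivalent.
\end{proposition}

\begin{proof}
Let $\eta\neq0$. Proposition~\ref{prop:test}(ii) with $K=1$ and \eqref{eq:equiv} give
$\delta^{-d/p_1}\rho_{A^*}(\eta)^\alpha\asymp\delta^{-d/p_2}\rho_{B^*}(\eta)^\beta$ for
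all small $\delta$. Letting $\delta\to0$ shows that $p_1=p_2$. Since the constants do not
depend on $\eta$, it follows that
\begin{equation}\label{eq:weights}
  \rho_{A^*}^\alpha\asymp\rho_{B^*}^\beta\quad\text{on }\R^d\setminus\{0\}.
\end{equation}

Given $K$, choose $\eta_1,\dots,\eta_K$ with $|\eta_k|$ increasing so quickly that the
indices of the shells containing them are separated, both for $A^*$ and for $B^*$. Apply
Proposition~\ref{prop:test}(ii) with $c_k=\rho_{A^*}(\eta_k)^{-\alpha}$. By
\eqref{eq:equiv} and \eqref{eq:weights} we get $K^{1/q_1}\asymp K^{1/q_2}$ for all $K$, so
$q_1=q_2$.

Both quasi-norms tend to infinity as $|\eta|\to\infty$. Thus \eqref{eq:weights} shows that
either $\alpha=\beta=0$, or $\alpha\beta>0$. In the second case
$\rho_{A^*}\asymp\rho_{B^*}^{\beta/\alpha}$, and \eqref{eq:rho} yields
$t\asymp\meas(\{\rho_{A^*}\le t\})\asymp t^{\alpha/\beta}$ for all $t>0$. Hence
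$\alpha=\beta$ and $\rho_{A^*}\asymp\rho_{B^*}$. By Lemma~\ref{lem:transpose}, $A$ and $B$
are equivalent.
\end{proof}

\subsection{The case \texorpdfstring{$\alpha=0$ and $1<p<\infty$}{alpha = 0 and p between 1 and infinity}}

For the rest of the section, write $p=p_1=p_2$ and $q=q_1=q_2$, and assume that $\alpha=0$
and that $A$ and $B$ are not equivalent. The following setup is valid for all
$p\in(0,\infty]$.

By Lemma~\ref{lem:transpose}, we may interchange $A$ and $B$ if necessary and suppose that
$\inf_{\xi\ne0}\rho_{A^*}(\xi)/\rho_{B^*}(\xi)=0$. Given $K\in\N$, Lemma~\ref{lem:shells}
with $L=KN$ provides $j\in\Z$, separated integers $i_1,\dots,i_K$, and points
\begin{equation}\label{eq:points}
  \eta_k\in S_{i_k}(A^*)\cap S_j(B^*),\qquad k=1,\dots,K.
\end{equation}
By \eqref{eq:equiv} and Proposition~\ref{prop:test}(i) for $B$,
\begin{equation}\label{eq:band}
  \|f\|_{\TLzero(A)}\asymp\|f\|_{L^p}
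  \qquad\text{for all } f\in\Sch(\R^d) \text{ with } \supp\widehat f\subseteq(B^*)^jP .
\end{equation}
Here and below, the constants are independent of $K$, $j$ and the signs $\theta$.

\begin{proposition}\label{prop:q2}
If $1<p<\infty$, then $q=2$.
\end{proposition}

\begin{proof}
For small $\delta$, both \eqref{eq:band} and Proposition~\ref{prop:test}(ii) apply to all
the functions $f_\theta=\chi(\delta\,\cdot)\sum_k\theta_ke_{\eta_k}$. Together with
\eqref{eq:khin}, they give
\[
  \delta^{-d}K^{p/q}\asymp\EE\,\|f_\theta\|_{L^p}^p
  =\int|\chi(\delta x)|^p\,\EE\,\Big|\sum_{k=1}^K\theta_ke_{\eta_k}(x)\Big|^p\,dx
  \asymp\delta^{-d}K^{p/2}.
\]
As $K$ is arbitrary, $q=2$.
\end{proof}

\subsection{The case \texorpdfstring{$\alpha=0$ and $p\notin(1,\infty)$}{alpha = 0 and the remaining p}}

\begin{proposition}\label{prop:endpoint}
Neither $p\le1$ nor $p=\infty$ is possible.
\end{proposition}

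\begin{proof}
Put $m_\theta=\sum_{k=1}^K\theta_k\varphi_{i_k}$ and $h_\theta=\psi_j*m_\theta$. Let
$f\in\Sch(\R^d)$. Apply Proposition~\ref{prop:synthesis} with $B=A$, with
$g_{i_k}=\theta_kf*\varphi_{i_k}$, and with $g_i=0$ for all other $i$. This shows that
$\|f*m_\theta\|_{\TLzero(A)}\lesssim\|f\|_{\TLzero(A)}$. Convolution does not enlarge the
Fourier support, so \eqref{eq:band} turns this into
\begin{equation}\label{eq:multiplier}
  \|f*m_\theta\|_{L^p}\lesssim\|f\|_{L^p}
  \qquad\text{whenever } \supp\widehat f\subseteq(B^*)^jP .
\end{equation}

We claim that $\|h_\theta\|_{L^1}\lesssim1$ if $p\le1$ or $p=\infty$. For $p\le1$,
inequality \eqref{eq:nik} and \eqref{eq:multiplier} with $f=\psi_j$ give
\[
  \|h_\theta\|_{L^1}\lesssim b^{j(1/p-1)}\|h_\theta\|_{L^p}
  \lesssim b^{j(1/p-1)}\|\psi_j\|_{L^p}=\|\psi\|_{L^p}.
\]
For $p=\infty$, let $g\in\Sch(\R^d)$ with $\|g\|_{L^\infty}\le1$. Then
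\eqref{eq:multiplier} with $f=g*\psi_j$ gives
\[
  \Big|\int h_\theta(y)\,g(-y)\,dy\Big|\le\|g*h_\theta\|_{L^\infty}
  \lesssim\|g*\psi_j\|_{L^\infty}\le\|\psi\|_{L^1},
\]
and the claim follows by taking the supremum over $g$.

On the other hand, \eqref{eq:points} implies that
$\|\psi_j*\varphi_{i_k}\|_{L^1}\ge|\widehat{\psi_j}(\eta_k)\,\widehat{\varphi_{i_k}}(\eta_k)|=1$
for every $k$. By \eqref{eq:khin} and the Cauchy-Schwarz inequality,
\[
  \EE\,\|h_\theta\|_{L^1}
  \asymp\int\Big(\sum_{k=1}^K|\psi_j*\varphi_{i_k}|^2\Big)^{1/2}dx
  \ge\frac1{\sqrt K}\sum_{k=1}^K\|\psi_j*\varphi_{i_k}\|_{L^1}\ge\sqrt K .
\]
For large $K$, this contradicts the claim.
\end{proof}

Propositions~\ref{prop:parameters}, \ref{prop:q2} and~\ref{prop:endpoint} together prove
Theorem~\ref{thm:nec}.

\section{Sufficient conditions}\label{sec:suf}

\begin{proof}[Proof of Theorem~\ref{thm:suf}]
Let $A$ and $B$ be equivalent, and choose an $A$-analyzing vector $\varphi$ satisfying
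\eqref{eq:partition}. For $f\in\Sch'(\R^d)$, the functions $g_i=f*\varphi_i$ satisfy the
hypotheses of Proposition~\ref{prop:synthesis} with $Q=\supp\widehat\varphi$. Hence
\[
  \|f\|_{\TL(B)}\lesssim\big\|(a^{\alpha i}f*\varphi_i)_{i\in\Z}\big\|_{X_{p,q}(A)}
  =\|f\|_{\TL(A)} .
\]
The opposite inequality holds by symmetry.
\end{proof}

\end{document}
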